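\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dst}{d_{\rm st}}
\newcommand{\vac}{|0\rangle}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Quantum Langlands Duality for Modules over $W$-Algebras\\ at All Non-Critical Levels}
\author{Claude}
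\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a determinant formula for the twisted quantum Drinfeld--Sokolov reductions of Verma modules. As an application, we settle the rational case of the quantum Langlands duality for modules over $W$-algebras, which Arakawa and Frenkel proved at irrational levels. The dual modules are isomorphic at positive levels and contragredient to each other at negative levels.
\end{abstract}

\section{Introduction}

This paper is about the way modules over principal $W$-algebras transform under Feigin--Frenkel duality. We first describe these modules. The input is a simple Lie algebra $\fg$, a non-zero shifted level $\kappa=k+h^\vee$, a dominant coweight $\mu$, and a $\fg$-module $E$ in the category $\OO$. To these one attaches the complex
\begin{equation}\label{eq:complex}
 C_\mu(E)=(\widehat E\otimes\Lambda,\ \dst+d_\mu).
\end{equation}
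Here $\widehat E$ is the induced module of level $k$ over the affine algebra, $\Lambda$ is the ghost vertex algebra, and $d_\mu$ is the Drinfeld--Sokolov character twisted by $\mu$ (see Section~\ref{sec:1}). The zeroth cohomology $H_\mu(E)$ is a module over the principal $W$-algebra $\W^\kappa(\fg)$.

Let $\check\fg$ be the Langlands dual Lie algebra and let $\check\kappa=1/(r^\vee\kappa)$, where $r^\vee$ is the lacing number. Feigin and Frenkel \cite{FF2} identified $\W^\kappa(\fg)$ with $\W^{\check\kappa}(\check\fg)$. So a dominant weight $\lambda$ and a dominant coweight $\mu$ give two modules over one vertex algebra:
\[
 T_{\lambda,\mu}=H_\mu(L(\lambda)),\qquad
 \check T_{\mu,\lambda}=\check H_\lambda(\check L(\mu)),
\]
where $L(\lambda)$ and $\check L(\mu)$ are the irreducible finite-dimensional modules. A duality between them was predicted by Gaitsgory \cite{G} as part of the quantum geometric Langlands program, and by Creutzig and Gaiotto \cite{CG}. Arakawa and Frenkel \cite{AF} proved that for irrational $\kappa$ the two modules are irreducible and isomorphic. They also showed that the isomorphism can fail for rational $\kappa$, already for $s\ell_2$. This left open the problem of finding the duality at rational levels. There the modules are in general reducible and are not determined by their characters.

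Our main result, Theorem~\ref{th:main}, solves this problem for all $\fg$, $\lambda$, $\mu$ and all $\kappa\ne0$:
\begin{equation}\label{eq:intro}
 T_{\lambda,\mu}\simeq\check T_{\mu,\lambda}\quad\text{if }\kappa\notin\QQ_{<0},
 \qquad
 T_{\lambda,\mu}\simeq\check T_{\mu,\lambda}^{\,*}\quad\text{if }\kappa\notin\QQ_{>0}.
\end{equation}
Here $*$ is the contragredient duality that preserves highest weights. Neither condition on $\kappa$ can be dropped (Section~\ref{sec:6}). The theorem also gives the same duality between $H_\mu(L(w\cdot\lambda))$ and $\check H_\lambda(\check L(w^{-1}\cdot\mu))$ for every element $w$ of the Weyl group, and a corresponding statement for Verma and dual Verma modules. For $\kappa\notin\QQ_{<0}$ we also realize $T_{\lambda,\mu}$ inside a Fock module (Theorem~\ref{th:free}).

The proof rests on the method of Kac and Wakimoto \cite{KW}. They split the BRST complex into an acyclic factor and a factor of finite type. They then obtain determinant formulas by reducing Verma modules, locating linear factors and counting degrees. We use this method to compare two different reductions.

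When the highest weight and the level vary, the reduction of a Verma module becomes a lattice in a Fock module, and Theorem~\ref{th:det} computes its determinant. A lattice is determined by its localizations in codimension one. The hyperplanes that matter are labelled by a root $\alpha$ and two positive integers $r,s$. Along each of them the lattice is either the Verma module of the $W$-algebra or its dual, and an inequality on $s$ decides which (Theorem~\ref{th:local}). Langlands duality exchanges $r$ and $s$. On the hyperplanes through the point of interest, the inequalities on $r$ and on $s$ are equivalent if $\kappa>0$ and complementary if $\kappa<0$. This gives \eqref{eq:intro}.

The closest earlier work is \cite{AF}, where the functors $H_\mu$ are studied and the vanishing of higher cohomology is proved for $E=L(\lambda)$ at all levels. The splitting of the complex goes back to \cite{BT} and is also used in \cite{FB}. For the Virasoro algebra the structure of Fock modules is due to Feigin and Fuchs \cite{FFu}. Determinants of maps from Verma modules to free field modules were computed by Frenkel \cite{F}. Lemma~\ref{lem:fock} is a known formula \cite{Wa}, \cite{BS}, which we prove for completeness. Reduction to codimension one is a standard device in the theory of deformed categories $\OO$ \cite{AJS}, \cite{Fi}, and our lattices are analogues of the twisted Verma modules of \cite{AL}.

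Rational levels are the ones needed, for instance, in logarithmic conformal field theory, where the modules $T_{\lambda,\mu}$ also occur \cite{LS}. Campbell, Dhillon and Raskin \cite{CDR} proved the related equivalence between Kazhdan--Lusztig and Whittaker categories. As far as we know, \eqref{eq:intro} has not been derived from it. We do not use that equivalence, and we do not claim that our isomorphisms are compatible with it.

The ground field is $\CC$. The letters $r,s$ always denote positive integers.

\section{The twisted complex and the vertex algebra $\W^\kappa(\fg)$}\label{sec:1}

Let $\fg=\fn_-\oplus\fh\oplus\fn$ have rank $\ell$, roots $\Delta$, positive roots $\Delta_+$, simple roots $\alpha_1,\dots,\alpha_\ell$ and Weyl group $W$. Put $\fb_-=\fh\oplus\fn_-$, and let $Q_+$ be the monoid generated by $\Delta_+$. We identify $\fh$ with $\fh^*$ by the invariant form for which long roots have square length $2$. We choose root vectors with $(e_\alpha|e_{-\alpha})=1$. Put
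\[
 \kappa_\alpha=\frac{2\kappa}{(\alpha|\alpha)},\qquad
 \sum_N p(N)q^N=\prod_{n\ge1}(1-q^n)^{-\ell},
\]
so that $p(N)=0$ for $N<0$.

For $\nu\in\fh^*$, let $\OO_\nu$ be the category of weight $\fg$-modules with finite-dimensional weight spaces and with weights in $\nu-Q_+$. It contains the Verma module $M(\nu)$, its contragredient $M(\nu)^*$, and the image $L(\nu)$ of the canonical map $M(\nu)\to M(\nu)^*$. We write $w\cdot\nu=w(\nu+\rho)-\rho$. For $E\in\OO_\nu$, let $\widehat E$ be the induced module of level $\kappa-h^\vee$ over the affine algebra.

The vertex superalgebra $\Lambda$ is generated by odd fields $\varphi_\alpha(z)=\sum\varphi_{\alpha,n}z^{-n-1}$ and $\varphi^\alpha(z)=\sum\varphi^\alpha_nz^{-n}$, $\alpha\in\Delta_+$, with $[\varphi_{\alpha,m},\varphi^\beta_n]=\delta_{\alpha\beta}\delta_{m,-n}$. They have cohomological degrees $-1$ and $1$, and $\fh$-weights $\alpha$ and $-\alpha$. Fix a dominant integral coweight $\mu$ and put
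\[
 x=\mu+\rho^\vee,\qquad d_\mu=\sum_i\varphi^{\alpha_i}_{\la\alpha_i,x\ra}.
\]
The differential of \eqref{eq:complex} is $d=\dst+d_\mu$, where $\dst$ is the standard differential of semi-infinite cohomology of $\fn((t))$.

We say that $E\otimes\vac$ has \emph{depth} $0$ and that a mode with index $n$ lowers the depth by $n$. A vector of weight $\nu-\beta$ and depth $m$ has \emph{degree} $m+\la\beta,x\ra$. The operator $\dst$ preserves weight and depth. The operator $d_\mu$ lowers the weight by a simple root and preserves the degree.

For $u\in\fg$ write $[u,e_\beta]=\sum_\alpha c^\alpha_\beta(u)e_\alpha+\cdots$, where $\alpha,\beta\in\Delta_+$ and the dots denote an element of $\fb_-$. Put
\[
 J^u(z)=\sum_nJ^u_nz^{-n-1}=u(z)+\sum_{\alpha,\beta}c^\alpha_\beta(u):\!\varphi_\alpha(z)\varphi^\beta(z)\!:.
\]
We recall from \cite[\S\S2, 4]{KW} the relations that we need. The modes $J^u_n$ with $u\in\fn$ commute as in the loop algebra of $\fn$. Those with $u\in\fb_-$ generate the affine vertex algebra $V^\kappa(\fb_-)$ attached to the form $\kappa(\cdot|\cdot)$. Both act on the ghosts linearly. Further, $[\dst,\varphi_{\alpha,n}]=J^{e_\alpha}_n$, the field $[\dst,\varphi^\alpha(z)]$ is quadratic in the $\varphi^\beta(z)$, and for $u\in\fb_-$
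\begin{align}
 [\dst,J^u(z)]&=-\sum_\beta:\!\varphi^\beta(z)J^{[u,e_\beta]_-}(z)\!:+\sum_\beta c_\beta(u)\,\partial\varphi^\beta(z),\label{eq:dst}\\
 [d_\mu,J^u_n]&=\sum_{i,\beta}([e_{-\alpha_i},u]\,|\,e_\beta)\,\varphi^\beta_{n+\la\alpha_i,x\ra}.\label{eq:dmu}
\end{align}
Here $[\ ,\ ]_-$ is the component in $\fb_-$ and $c_\beta(u)\in\CC[\kappa]$. The right side of \eqref{eq:dst} vanishes for $u\in\fh$.

The vertex algebra $\W=\W^\kappa(\fg)$ is $H_0(\CC)$ \cite{FF1}. It is the subalgebra of $d$-closed elements of $V^\kappa(\fb_-)$, where $\mu=0$. For general $\mu$ it acts on $C_\mu(E)$ through spectral flow. The mode $J^u_n$ with $u$ of weight $\gamma\ne0$ acts as $J^u_{n-\la\gamma,\mu\ra}$, and for $h\in\fh$ the mode $J^h_n$ acts as $J^h_n-\delta_{n,0}\kappa(\mu|h)$. This action of $\W$ commutes with $d$ and defines the $\W$-module $H_\mu(E)$ of \cite{AF}. If $a\in\W$ has conformal weight $j$ and $a(z)=\sum a_nz^{-n-j}$, then $a_n$ lowers the degree by $n$.

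Let $\pi$ be the Heisenberg vertex algebra generated by the $J^h$, $h\in\fh$. Let $F_\xi$ be its Fock module with highest weight $\xi-\rho+\kappa\rho^\vee$ and highest weight vector $v$. The projection $V^\kappa(\fb_-)\to\pi$ restricts to the Miura map $\W\to\pi$. It sends the conformal vector to
\[
 \frac1{2\kappa}\sum_i:\!J^{h_i}J^{h^i}\!:+\,\partial J^{\rho^\vee-\rho/\kappa},
\]
where $h_i,h^i$ are dual bases of $\fh$. We use the following known facts; see \cite[Ch.~15]{FB}, \cite{A}, \cite{FF2} and the appendix of \cite{AFO}.

\begin{enumerate}
\item[(W1)] The Miura map is injective, and the algebras $\W$ form a flat family over $\CC[\kappa^{\pm1}]$. There are strong generators $W^1,\dots,W^\ell$ of this family, of conformal weights $\mathsf d_1,\dots,\mathsf d_\ell$, with the following property. The image of $W^j$ in $\pi$ is $I_j(J_{-1})\vac$ plus monomials with fewer than $\mathsf d_j$ factors. Here $I_1,\dots,I_\ell$ are basic $W$-invariant polynomials, of degrees $\mathsf d_j$.

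\item[(W2)] Write $\pi=\pi_i\otimes\pi_i^\perp$, where $\pi_i$ is generated by $J^{\alpha_i}$. Let ${\rm Vir}_i\subset\pi_i$ be generated by the component of the conformal vector in $\pi_i$. For generic $\kappa$ we have $\W\subset{\rm Vir}_i\otimes\pi_i^\perp$.

\item[(W3)] For all $\kappa\ne0$, the isomorphism $\pi\to\check\pi$, $J^h\mapsto-\kappa\check J^h$, carries $\W^\kappa(\fg)$ onto $\W^{\check\kappa}(\check\fg)$. It identifies $F_\xi$ with $\check F_{\check\xi}$, where $\check\xi=-\xi/\kappa$.
\end{enumerate}

A check marks the objects attached to $(\check\fg,\check\kappa)$. Note that $\check\kappa_{\alpha^\vee}=1/\kappa_\alpha$.

Let $w_0$ be the longest element of $W$. The involution $\theta$ of $\pi$ induced by $-w_0$ comes from a diagram automorphism of $\fg$, so it preserves $\W$. For $a\in\W$ of conformal weight $j$ put
\[
 \omega(a_n)=(-1)^j\sum_{i\ge0}\frac1{i!}\,(L_1^i\theta a)_{-n}.
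\]
If $Y$ is a graded $\W$-module, then $Y^*$ is its graded dual, on which $a_n$ acts as the transpose of $\omega(a_n)$. This is the usual contragredient module twisted by $\theta$. The usual contragredient of $F_\xi$ is $F_{-\xi}$, so
\begin{equation}\label{eq:fockdual}
 F_\xi^*\simeq F_{w_0\xi}.
\end{equation}

\section{Determinants of complexes}\label{sec:2}

This section contains the commutative algebra used below. Let $R=\CC[\fh^*][\kappa^{\pm1}]$, with coordinate $\nu$ on $\fh^*$, and let $\KK$ be its field of fractions. The letter $\fp$ denotes a prime ideal of height one.

Let $K$ be a bounded complex of finitely generated $R$-modules with torsion cohomology. Define $\tau(K)\in\KK^\times$, up to a unit of $R$, by
\[
 {\rm val}_\fp\,\tau(K)=-\sum_j(-1)^j\,{\rm length}\,H^j(K)_\fp .
\]
It is multiplicative in short exact sequences of complexes. An injective map of projective modules of the same rank is a complex in degrees $0$ and $1$, and its $\tau$ is its determinant. All determinants are taken up to units of $R$.

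\begin{lemma}\label{lem:degree}
Let $K$ be a bounded complex of free $R$-modules with finite bases. Suppose that its differential is $d_1+d_0$, where the matrix of $d_i$ is homogeneous of degree $i$ in $\nu$. If $(K\otimes\KK,d_1)$ is acyclic, then $K$ has torsion cohomology and
\[
 \deg_\nu\tau(K)=-\sum_j(-1)^jj\,{\rm rank}\,K^j .
\]
\end{lemma}

\begin{proof}
Since $d_1$ is acyclic, the basis of each $K^j$ splits as $B_j'\sqcup B_j''$ so that the minor of $d_1$ with columns $B''_j$ and rows $B'_{j+1}$ is square and non-zero. The same minor $\delta_j$ of $d_1+d_0$ then has degree exactly $r_j=|B_j''|$. Hence $K\otimes\KK$ is acyclic. Cayley's formula \cite[Appendix~A]{GKZ} gives $\tau(K)=\prod_j\delta_j^{(-1)^j}$. The lemma follows because ${\rm rank}\,K^j=r_{j-1}+r_j$.
\end{proof}

\begin{lemma}\label{lem:comm}
{\rm(a)} Let $K^0\to\dots\to K^n$ be a complex of projective $R$-modules of finite rank. Suppose that for each maximal ideal $\fm$ the complex $K/\fm K$ has cohomology only in degree $0$. Then the same holds for $K$, the module $H^0(K)$ is projective, and $H^0(K)/\fm H^0(K)=H^0(K/\fm K)$.

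{\rm(b)} Let $A$ be the localization of $R$ at a maximal ideal $\fm$. A free $A$-submodule $X$ of $\KK^n$ is the intersection of the $X_\fp$ over all $\fp\subset\fm$.
\end{lemma}

\begin{proof}
(a) If $n>0$, the last differential is surjective by Nakayama's lemma, so it splits. Now use induction on $n$. (b) In a basis of $X$ this is the equality $A=\bigcap A_\fp$, which holds because $A$ is normal.
\end{proof}

\section{The structure of the modules $H_\mu(E)$}\label{sec:3}

Let $\fa$ be the Lie superalgebra spanned by the $J^u_n$ with $u\in\fb_-$, $n<0$, and the $\varphi^\alpha_n$ with $n\le0$. Put
\[
 C^-(E)=U(\fa)(E\otimes\vac)\simeq U(\fa)\otimes E .
\]
If $u$ has weight $-\gamma$, then $J^u_{-n}$ has degree $n+\la\gamma,x\ra$. The element $\varphi^\alpha_{-n}$ has degree $n+\la\alpha,x\ra$. All these degrees are positive. So the component $C^-(E)_N$ of degree $N$ is finite-dimensional, and
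\begin{equation}\label{eq:euler}
 \sum_{j,N}(-1)^j\dim U(\fa)^j_N\,q^N=\prod_{\alpha\in\Delta_+}(1-q^{\la\alpha,x\ra})\sum_Np(N)q^N .
\end{equation}

Let $M^0$ be the Verma module over $R$ with the tautological highest weight $\nu$, and let $M^1$ be its contragredient. Both have free weight spaces. The complexes $C^-(M^\eps)$, $\eps\in\{0,1\}$, are defined over $R$, and we put
\[
 X^\eps=H^0(C^-(M^\eps),d).
\]
The next theorem adapts Theorems 4.1 and 6.2 of \cite{KW} to the twisted differential.

\begin{theorem}\label{th:structure}
Let $E\in\OO_\nu$.

{\rm(a)} The subspace $C^-(E)$ is stable under $\dst$, $d_\mu$ and $\W$. Its inclusion in $C_\mu(E)$ is a quasi-isomorphism, both for $d$ and for $\dst$.

{\rm(b)} $H^j(C_\mu(E),d)=0$ for $j\ne0$. Hence $H_\mu$ is exact on $\OO_\nu$.

{\rm(c)} The complex $C^-(M^\eps)$ has no cohomology in non-zero degrees, and $X^\eps_N$ is a projective $R$-module of rank $p(N)$. The fibres of $X^0$ and $X^1$ at a point $(\nu,\kappa)$ are $H_\mu(M(\nu))$ and $H_\mu(M(\nu)^*)$.
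\end{theorem}

\begin{proof}
(a) The modes of the fields $J^u$, $u\in\fb_-$, and $\varphi^\alpha$ span a Lie superalgebra together with $1$. Those that are not in $\fa$ preserve $E\otimes\vac$. So $C^-(E)$ is stable under all these modes, and hence under $\W$. On $E\otimes\vac$ we have $d_\mu=0$ and $\dst=\sum_\alpha e_\alpha\varphi^\alpha_0$. Stability under the differentials now follows from \eqref{eq:dst} and \eqref{eq:dmu}.

Let $\fa^+$ be spanned by the $\varphi_{\alpha,n}$ and the $[d,\varphi_{\alpha,n}]$ with $n<0$. The operator $[d,\varphi_{\alpha,n}]$ equals $J^{e_\alpha}_n$ plus a constant, and the constant vanishes unless $\alpha$ is simple. Hence $\fa^+$ is a differential graded Lie superalgebra, and it is acyclic. By the PBW theorem, multiplication is an isomorphism of complexes $U(\fa^+)\otimes C^-(E)\to C_\mu(E)$. The enveloping algebra of an acyclic differential Lie superalgebra has cohomology $\CC$ \cite[Lemma~3.2]{KW}. The K\"unneth formula gives the claim for $d$. The proof for $\dst$ is the same.

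(b) Give a vector of cohomological degree $j$ and weight $\nu-\beta$ the number $j-{\rm ht}\,\beta$. The operator $d_\mu$ preserves this number and $\dst$ raises it by one. As $C^-(E)_N$ is finite-dimensional, it is enough to prove the vanishing for $d_\mu$.

Filter $U(\fa)\otimes E$ by the PBW filtration of $U(\fa)$. The associated graded complex is $S(\fa)\otimes E$. Its differential is induced by the linear map $\delta:\fa^0\to\fa^1$ obtained from \eqref{eq:dmu} by dropping the modes $\varphi^\beta_n$ with $n>0$. In degree $D\ge1$ we have
\[
 \fa^0_D\simeq\fh\oplus\bigoplus_{\la\gamma,x\ra<D}\fg_{-\gamma},\qquad
 \fa^1_D\simeq\bigoplus_{\la\beta,x\ra\le D}\fg_{-\beta}\qquad(\beta,\gamma\in\Delta_+).
\]
Under these identifications $\delta$ is ${\rm ad}\,f$ followed by the projection, where $f=\sum_ie_{-\alpha_i}$. We have $[f,\fb_-]=\fn_-$. If $\la\gamma,x\ra\ge D$, then $[f,\fg_{-\gamma}]$ projects to zero, because $\la\alpha_i,x\ra\ge1$ for all $i$. So $\delta$ is surjective. The cohomology of $S(\fa)\otimes E$ is therefore $S(\ker\delta)\otimes E$, which lies in cohomological degree $0$.

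(c) Apply Lemma~\ref{lem:comm}(a) to $C^-(M^\eps)_N$. The rank is computed from \eqref{eq:euler}.
\end{proof}

Suppose that $E_\nu$ has rank one. The vectors of weight different from $\nu$ form a subcomplex $K(E)\subset C^-(E)$, which is stable under $\W$. The quotient lies in cohomological degree $0$ and is a Fock module. For the twisted action its highest weight is $\nu-\kappa\mu$. So we get a homomorphism of $\W$-modules
\begin{equation}\label{eq:miura}
 H_\mu(E)\longrightarrow F_\xi,\qquad \xi=\nu+\rho-\kappa x,
\end{equation}
which is bijective in degree $0$.

Let $K_\beta$ be the subspace of $C^-(E)$ of weight $\nu-\beta$, with the differential $\dst$. This differential commutes with the $J^h_n$. We call a vector or a cohomology class \emph{singular} if the $J^h_n$ with $n>0$ kill it.

\begin{lemma}\label{lem:casimir}
Let $E$ be $M(\nu)$ or $L(\nu)$. If $H(K_\beta,\dst)$ contains a non-zero singular class of depth $m$, then
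\[
 2\kappa m=(\nu-\beta+\rho\,|\,\nu-\beta+\rho)-(\nu+\rho\,|\,\nu+\rho).
\]
\end{lemma}

\begin{proof}
In this proof all actions are untwisted. Let $L'$ be the sum of the Sugawara vector and $\sum_\alpha:\!(\partial\varphi^\alpha)\varphi_\alpha\!:$. It is a $\dst$-closed element of weight $0$ in the vertex algebra $C_0(\CC)$ \cite[\S2]{KW}. Its zero mode acts on vectors of depth $m$ in $\widehat E\otimes\Lambda$ by the scalar $(\nu|\nu+2\rho)/2\kappa+m$.

The subspace of weight $0$ in $C^-(\CC)$ is $\pi$. By Theorem~\ref{th:structure}(a), $L'$ is cohomologous to an element $L''\in\pi$ of depth $2$. So $L'_0$ and $L''_0$ agree on $\dst$-cohomology. On a singular class of weight $\nu'$, the operator $L''_0$ acts by a scalar that depends only on $\nu'$. Taking the class of the highest weight vector of $M(\nu')$, we find that this scalar is $(\nu'|\nu'+2\rho)/2\kappa$. Now put $\nu'=\nu-\beta$ and compare the two scalars.
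\end{proof}

\section{Reductions of Verma modules and the determinant formula}\label{sec:4}

In this section we work over $R$, using $\xi=\nu+\rho-\kappa x$ and $\kappa$ as coordinates. We write $F$ for the Fock module $F_\xi$ over $R$. For $\alpha\in\Delta$ and $r,s\ge1$ put
\[
 z_{\alpha,r,s}=\la\xi,\alpha^\vee\ra-r+s\kappa_\alpha .
\]
These are pairwise non-associate prime elements of $R$.

\begin{theorem}\label{th:det}
For $\eps\in\{0,1\}$ the map $X^\eps\to F$ of \eqref{eq:miura} is injective. Its determinant in degree $N$ is
\[
 \prod_{\alpha\in\Delta_+}\ \prod_{r\ge1}\ \prod_{s\ge\la\alpha,x\ra+\eps}z_{\alpha,r,s}^{\,p(N-rs)} .
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} Take $E=M^0$, with highest weight vector $v_\nu$, and let $\beta\ne0$. Let $\overline K_\beta$ be the quotient of $K_\beta$ by the images of the $J^h_n$, $n<0$. Let $\overline K_{\beta,m}$ be its part of depth $m$. We compute $\tau(\overline K_{\beta,m})$.

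The sum of the $\overline K_\beta$ has a basis of ordered monomials, applied to $v_\nu$, in the operators $J^{e_{-\alpha}}_{-n}$ and $\varphi^\alpha_{-n}$ with $\alpha\in\Delta_+$, $n\ge0$. We have $\dst v_\nu=0$. To apply $\dst$ to a monomial, we replace one factor by its commutator with $\dst$ and reorder. The variable $\nu$ enters only when some $J^h_0$ reaches $v_\nu$. Reordering creates no new factor $J^h$, since $[\fb_-,\fb_-]\subset\fn_-$. So by \eqref{eq:dst} the differential has degree at most one in $\nu$. Its linear part $d_1$ acts on a monomial by replacing one factor $J^{e_{-\alpha}}_{-n}$ by $(\nu|\alpha)\varphi^\alpha_{-n}$, summed over all such factors.

For the PBW filtration, the associated graded of $d_1$ is a Koszul differential. It is acyclic over $\KK$ in each weight $\beta\neq0$. So Lemma~\ref{lem:degree} applies.

Put $y_{\alpha,n}=e^{-\alpha}q^n$. The generating function of the ranks, with $-t$ marking the cohomological degree, is $\prod_{\alpha,n}(1-ty_{\alpha,n})/(1-y_{\alpha,n})$. Its derivative at $t=1$ is $-\sum_{\alpha,n}\sum_{r\ge1}y_{\alpha,n}^r$. Therefore $\deg_\nu\tau(\overline K_{\beta,m})$ equals $1$ if $(\beta,m)=(r\alpha,rn)$ for some $\alpha\in\Delta_+$, $n\ge0$, $r\ge1$. Otherwise it equals $0$.

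Now specialize to a point $(\nu,\kappa)$. Since $\kappa\ne0$, the Heisenberg module $K_\beta$ is the tensor product of $\pi$ and its space of singular vectors. This space is isomorphic to $\overline K_\beta$ as a complex. By Lemma~\ref{lem:casimir}, $\overline K_{\beta,m}$ is acyclic at every point where
\[
 c_{\beta,m}=2\kappa m+2(\nu+\rho|\beta)-(\beta|\beta)
\]
does not vanish. So $\tau(\overline K_{\beta,m})$ is a power of the prime element $c_{\beta,m}$, and the exponent is the degree just computed. Thus
\begin{equation}\label{eq:tau}
 \tau(\overline K_{r\alpha,rn})=\la\nu+\rho,\alpha^\vee\ra+n\kappa_\alpha-r=z_{\alpha,\,r,\,n+\la\alpha,x\ra},
\end{equation}
and all other $\tau(\overline K_{\beta,m})$ are units.

\emph{Step 2.} Filter the complex $(K(M^0)_N,d)$ by the height of $\beta$. This removes $d_\mu$ from the differential. Then filter by the number of factors $J^h_n$. In the resulting graded complex, $\overline K_{\beta,m}$ occurs $p(N-m-\la\beta,x\ra)$ times. For $(\beta,m)=(r\alpha,rn)$ we have $m+\la\beta,x\ra=rs$, where $s=n+\la\alpha,x\ra$. So $K(M^0)_N$ has torsion cohomology, and by \eqref{eq:tau} its $\tau$ is the product in the theorem for $\eps=0$.

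By Theorem~\ref{th:structure}(c) there is an exact sequence
\[
 0\to H^0(K(M^0))\to X^0\to F\to H^1(K(M^0))\to0,
\]
and $H^j(K(M^0))=0$ for $j\ge2$. The first term is a torsion submodule of a projective module, so it is zero. This proves the theorem for $\eps=0$.

\emph{Step 3.} The canonical map $M^0\to M^1$ is injective. On the weight space $\nu-\beta$ it has the Shapovalov determinant \cite{Sh}
\[
 \prod_{\alpha\in\Delta_+}\prod_{r\ge1}\big(\la\nu+\rho,\alpha^\vee\ra-r\big)^{\mathcal P(\beta-r\alpha)},
\]
where $\mathcal P$ is the Kostant partition function. It induces an injective map of complexes $U(\fa)\otimes M^0\to U(\fa)\otimes M^1$. The only cohomology of the cokernel is $X^1/X^0$, in degree $0$. So the length of $(X^1_N/X^0_N)_\fp$ is the Euler characteristic of the lengths of the terms of this cokernel.

We have $\la\nu+\rho,\alpha^\vee\ra-r=z_{\alpha,r,\la\alpha,x\ra}$. For the prime generated by this element, \eqref{eq:euler} shows that the generating function of these lengths is
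\[
 \prod_{\gamma\in\Delta_+}(1-q^{\la\gamma,x\ra})\sum_Np(N)q^N\sum_\beta\mathcal P(\beta-r\alpha)q^{\la\beta,x\ra}
 =q^{r\la\alpha,x\ra}\sum_Np(N)q^N .
\]
Hence the determinant of $X^0_N\to X^1_N$ is the part of the product for $\eps=0$ in which $s=\la\alpha,x\ra$. Since $X^0\to F$ factors through $X^1$, the case $\eps=1$ follows.
\end{proof}

From now on we regard $X^0\subset X^1$ as $\W$-submodules of $F$. Both contain $v$. Let $U\subset F$ be the $R$-span of the vectors
\begin{equation}\label{eq:mon}
 W^{j_1}_{-n_1}\cdots W^{j_k}_{-n_k}v,\qquad n_i\ge1,
\end{equation}
with the factors in a fixed order. There are $p(N)$ such vectors of degree $N$, and $U\subset X^0$.

\begin{lemma}\label{lem:fock}
{\rm(a)} For each $w\in W$ there is an isomorphism of $\W$-modules $F_\xi\otimes\KK\to F_{w\xi}\otimes\KK$ that sends $v$ to $v$.

{\rm(b)} The vectors \eqref{eq:mon} of degree $N$ are linearly independent. Their determinant with respect to a basis of $F_N$ is
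\[
 D_N(\xi)=\prod_{\alpha\in\Delta_+}\prod_{r,s\ge1}z_{\alpha,r,s}^{\,p(N-rs)} .
\]
\end{lemma}

\begin{proof}
(a) It is enough to treat a simple reflection $s_i$. Put $y=\la\xi,\alpha_i^\vee\ra$. The $\pi_i$-factor of $F_\xi$ has ${\rm Vir}_i$-highest weight $(y^2-(1-\kappa_{\alpha_i})^2)/4\kappa_{\alpha_i}$, which is even in $y$. Over $\CC(y,\kappa)$ the Verma module with this highest weight is irreducible. So it is isomorphic to the $\pi_i$-factors of both $F_\xi$ and $F_{s_i\xi}$. The $\pi_i^\perp$-factors of these two modules coincide. By (W2) we obtain the required isomorphism $\sigma_i$. Its matrix has entries in $\CC(y,\kappa)$.

(b) Let $n\ge1$. By (W1), $W^j_{-n}$ acts on $F$ by an operator of degree at most $\mathsf d_j-1$ in $\xi$. The part of that degree is $\sum_i(\partial_iI_j)(\xi)J^{h_i}_{-n}$. The total number of factors $W^j_{-n}$ in all monomials of degree $N$ is $\sum_{r\ge1}p(N-rn)$. Put $c_N=\sum_{r,s\ge1}p(N-rs)$. It follows that the top degree part of $D_N$ in $\xi$ is the $c_N$-th power of the Jacobian of $I_1,\dots,I_\ell$. This is non-zero, does not depend on $\kappa$, and has degree $|\Delta_+|c_N$.

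Let $m(\alpha)$ be the multiplicity of $z_{\alpha,r,s}$ in $D_N$, for fixed $r,s$. Apply Theorem~\ref{th:det} with $\mu=0$ and $\eps=0$. Since $U\subset X^0$ and $\la\alpha_i,\rho^\vee\ra=1$, it gives $m(\alpha_i)\ge p(N-rs)$.

The map $\sigma_i$ sends each vector \eqref{eq:mon} to the vector with the same name. So $D_N(s_i\xi)/D_N(\xi)$ is its determinant, which lies in $\CC(y,\kappa)$. Hence $m(\alpha)=m(s_i\alpha)$ for $\alpha\ne\pm\alpha_i$. By induction on the height, $m(\alpha)\ge p(N-rs)$ for all $\alpha\in\Delta_+$. So the product in (b) divides $D_N$. Comparing the top degree parts, we see that the quotient is a non-zero constant.
\end{proof}

By Lemma~\ref{lem:fock}(a) and \eqref{eq:fockdual}, the space $F\otimes\KK$ has a non-degenerate graded bilinear form $B$ such that
\[
 B(v,v)=1,\qquad B(a_nu,u')=B(u,\omega(a_n)u')\quad(a\in\W).
\]
Since $v$ generates $F\otimes\KK$, these properties determine $B$. In particular $B$ is symmetric, and the isomorphisms of Lemma~\ref{lem:fock}(a) preserve both $B$ and $U$.

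For a graded lattice $Y\subset F\otimes\KK$, let $Y^\perp$ be the dual lattice with respect to $B$. Contravariance gives $B(U,F)\subset R$, so that
\[
 U\subset X^0\subset X^1\subset F\subset U^\perp .
\]
The pairing \eqref{eq:fockdual} is perfect over $R$. So the Gram determinant of $B$ on $U_N$ is
\begin{equation}\label{eq:gram}
 D_N(\xi)D_N(w_0\xi)=\prod_{\alpha\in\Delta}\prod_{r,s\ge1}z_{\alpha,r,s}^{\,p(N-rs)} .
\end{equation}

\begin{theorem}\label{th:local}
Let $\eps\in\{0,1\}$.

{\rm(a)} If $\fp=(z_{\alpha,r,s})$ with $\alpha\in\Delta$, then
\[
 X^\eps_\fp=\begin{cases}U_\fp&\text{if } s\ge\la\alpha,x\ra+\eps,\\ U^\perp_\fp&\text{otherwise.}\end{cases}
\]

{\rm(b)} For every other $\fp$ we have $U_\fp=X^\eps_\fp=U_\fp^\perp$.
\end{theorem}

\begin{proof}
Part (b) follows from \eqref{eq:gram}. Let $\fp=(z_{\alpha,r,s})$. By \eqref{eq:gram}, $U^\perp_\fp/U_\fp$ has length $p(N-rs)$ in degree $N$.

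If $\alpha$ is negative, then $U_\fp=F_\fp$ by Lemma~\ref{lem:fock}(b). So $X^\eps_\fp=U_\fp$, and the inequality $s\ge\la\alpha,x\ra+\eps$ holds automatically.

If $\alpha$ is positive, the same lemma shows that $F_\fp/U_\fp$ has length $p(N-rs)$ in degree $N$. So $F_\fp=U^\perp_\fp$. By Theorem~\ref{th:det}, $F_\fp/X^\eps_\fp$ has length $p(N-rs)$ in degree $N$ if $s\ge\la\alpha,x\ra+\eps$, and is zero otherwise. This proves (a).
\end{proof}

\begin{remark}
The determinant of $U\to X^0$ is the product of the factors of $D_N$ with $s<\la\alpha,x\ra$. So $H_\mu(M(\nu))$ is a Verma $\W$-module precisely when none of these factors vanishes at $(\xi,\kappa)$. If $\ell\geq2$, such factors exist even for $\mu=0$. For the principal nilpotent, Theorem~6.3 of \cite{KW} therefore requires this genericity condition. We do not use that theorem.
\end{remark}

\section{The duality theorem}\label{sec:5}

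\begin{theorem}\label{th:main}
Let $\kappa\ne0$, let $\lambda$ be a dominant integral weight, let $\mu$ be a dominant integral coweight, and let $w\in W$. Put $\nu=w\cdot\lambda$ and $\check\nu=w^{-1}\cdot\mu$. There are the following isomorphisms of modules over $\W^\kappa(\fg)=\W^{\check\kappa}(\check\fg)$.

{\rm(a)} If $\kappa\notin\QQ_{<0}$, then
\begin{gather*}
 H_\mu(L(\nu))\simeq\check H_\lambda(\check L(\check\nu)),\\
 H_\mu(M(\nu))\simeq\check H_\lambda(\check M(\check\nu)),\qquad
 H_\mu(M(\nu)^*)\simeq\check H_\lambda(\check M(\check\nu)^*).
\end{gather*}

{\rm(b)} If $\kappa\notin\QQ_{>0}$, then
\begin{gather*}
 H_\mu(L(\nu))\simeq\check H_\lambda(\check L(\check\nu))^*,\\
 H_\mu(M(\nu))\simeq\check H_\lambda(\check M(\check\nu)^*)^*,\qquad
 H_\mu(M(\nu)^*)\simeq\check H_\lambda(\check M(\check\nu))^*.
\end{gather*}
In particular, the case $w=1$ gives \eqref{eq:intro}.
\end{theorem}

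The proof uses the counterpart of Theorem~\ref{th:local} for $\check\fg$. Let $\check X^0\subset\check X^1$ be the families of Section~\ref{sec:3} for $\check\fg$, twisted by $\lambda$. We identify their base ring with $R$ by
\[
 \check\kappa=1/(r^\vee\kappa),\qquad \check\xi=-w^{-1}\xi/\kappa .
\]
By (W3) and Theorem~\ref{th:det}, they are $\W$-stable lattices in $F_{w^{-1}\xi}$. By Lemma~\ref{lem:fock}(a) we may regard them as lattices in $F_\xi\otimes\KK$. For $\alpha\in\Delta$ put
\[
 a_\alpha=\la w(\lambda+\rho),\alpha^\vee\ra,\qquad b_\alpha=\la\alpha,\mu+\rho^\vee\ra .
\]

\begin{lemma}\label{lem:dual}
If $\fp=(z_{\alpha,r,s})$, then $\check X^\eps_\fp=U_\fp$ for $r\ge a_\alpha+\eps$, and $\check X^\eps_\fp=U_\fp^\perp$ otherwise. For every other $\fp$ we have $\check X^\eps_\fp=U_\fp=U^\perp_\fp$.
\end{lemma}

\begin{proof}
Put $\xi'=w^{-1}\xi$. For $\gamma\in\Delta$ the linear forms attached to $\check\fg$ are
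\[
 \check z_{\gamma^\vee,s,r}=\la\gamma,\check\xi\ra-s+\frac r{\kappa_\gamma}
 =-\frac1{\kappa_\gamma}\big(\la\xi',\gamma^\vee\ra-r+s\kappa_\gamma\big)
 =-\frac{z_{\gamma,r,s}(\xi')}{\kappa_\gamma}.
\]
So by Theorem~\ref{th:det} for $\check\fg$, the determinant of $\check X^\eps_N$ in $(F_{\xi'})_N$ is
\[
 \prod_{\gamma\in\Delta_+}\ \prod_{s\ge1}\ \prod_{r\ge\la\lambda+\rho,\gamma^\vee\ra+\eps}z_{\gamma,r,s}(\xi')^{\,p(N-rs)} .
\]
The submodule $\check X^\eps$ contains $v$, and hence all the vectors \eqref{eq:mon}. The proof of Theorem~\ref{th:local} now applies in $F_{\xi'}$, with the inequality $r\ge\la\lambda+\rho,\gamma^\vee\ra+\eps$ in place of the inequality on $s$. Finally put $\gamma=w^{-1}\alpha$. Then $z_{\gamma,r,s}(\xi')=z_{\alpha,r,s}(\xi)$ and $\la\lambda+\rho,\gamma^\vee\ra=a_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\fm$ be the maximal ideal of the point of ${\rm Spec}\,R$ with the given value of $\kappa$ and with
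\[
 \xi=w(\lambda+\rho)-\kappa(\mu+\rho^\vee),
\]
and let $A=R_\fm$. At this point the highest weight of $M^\eps$ is $w\cdot\lambda$. The highest weight of $\check M^\eps$ is $\check\xi-\rho^\vee+(\lambda+\rho)/\kappa=w^{-1}\cdot\mu$.

By Theorem~\ref{th:structure}(c), the fibres of $X^0,X^1,\check X^0,\check X^1$ at $\fm$ are the reductions of the Verma and dual Verma modules in the theorem. By Theorem~\ref{th:structure}(b),
\begin{equation}\label{eq:image}
 H_\mu(L(\nu))={\rm Im}\,\big(X^0/\fm X^0\to X^1/\fm X^1\big),
\end{equation}
and likewise for $\check\fg$. The element $z_{\alpha,r,s}$ lies in $\fm$ if and only if
\begin{equation}\label{eq:through}
 r-a_\alpha=(s-b_\alpha)\,\kappa_\alpha .
\end{equation}

(a) Let $\kappa\notin\QQ_{<0}$ and assume \eqref{eq:through}. Then the integers $r-a_\alpha$ and $s-b_\alpha$ are both zero, both positive, or both negative. So for $\eps\in\{0,1\}$,
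\[
 s\ge b_\alpha+\eps\iff r\ge a_\alpha+\eps .
\]
By Theorem~\ref{th:local} and Lemma~\ref{lem:dual}, $X^\eps_\fp=\check X^\eps_\fp$ for all $\fp\subset\fm$. The graded components of $X^\eps_A$ and $\check X^\eps_A$ are free, so Lemma~\ref{lem:comm}(b) gives $X^\eps_A=\check X^\eps_A$. Passing to the fibres, we get the isomorphisms for Verma and dual Verma modules. They commute with the maps in \eqref{eq:image}, and this gives the remaining isomorphism.

(b) Let $\kappa\notin\QQ_{>0}$ and assume \eqref{eq:through}. Then $r-a_\alpha$ and $s-b_\alpha$ are both zero or have opposite signs. So exactly one of the inequalities
\[
 s\ge b_\alpha+\eps,\qquad r\ge a_\alpha+1-\eps
\]
holds. Hence one of $X^\eps_\fp$ and $\check X^{1-\eps}_\fp$ equals $U_\fp$, and the other equals $U^\perp_\fp$. At the remaining primes both equal $U_\fp=U^\perp_\fp$. By Lemma~\ref{lem:comm}(b),
\[
 X^\eps_A=(\check X^{1-\eps}_A)^\perp .
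\]
So $B$ is a perfect contravariant pairing between $X^\eps_A$ and $\check X^{1-\eps}_A$. Passing to the fibres, we get the isomorphisms for Verma and dual Verma modules.

Under these pairings the inclusion $X^0_A\subset X^1_A$ is the transpose of the inclusion $\check X^0_A\subset\check X^1_A$. The same then holds for the induced maps of fibres. The image of the transpose of a linear map is dual to the image of that map. So \eqref{eq:image} gives the remaining isomorphism.
\end{proof}

\begin{remark}
For $\kappa\notin\QQ$, equation \eqref{eq:through} forces $s=b_\alpha$, so $X^0_A=U_A$ and $X^1_A=U^\perp_A$. Then $H_\mu(L(\nu))$ is generated by $v$ and carries a non-degenerate contravariant form. Hence it is irreducible. For $w=1$ this recovers the irreducibility theorem of \cite{AF}.
\end{remark}

\section{Free field realization and examples}\label{sec:6}

At positive levels the two dual modules are one and the same subspace of a Fock module.

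\begin{theorem}\label{th:free}
Let $\kappa\notin\QQ_{<0}$ and $\xi=\lambda+\rho-\kappa(\mu+\rho^\vee)$. The maps $T_{\lambda,\mu}\to F_\xi$ and $\check T_{\mu,\lambda}\to F_\xi$ given by \eqref{eq:miura} are injective and have the same image.
\end{theorem}

\begin{proof}
For $w=1$ the equality $X^\eps_A=\check X^\eps_A$ holds inside $F_A$. So the images coincide, and it is enough to prove injectivity for $\fg$.

Suppose that $y\ne0$ is a cocycle of cohomological degree $0$ in $C^-(L(\lambda))$ whose component of weight $\lambda$ vanishes. Let $y_\beta\in K_\beta$ be a non-zero component with ${\rm ht}\,\beta$ minimal. Then $\beta\ne0$ and $\dst y_\beta=0$. So $H^0(K_\beta,\dst)\ne0$, and this Heisenberg module contains a singular class of some depth $m\ge0$.

We claim that $\lambda-\beta$ is a weight of $L(\lambda)$. The leading PBW term of $y_\beta$ lies in $S(\fb_-\otimes t^{-1}\CC[t^{-1}])\otimes L(\lambda)$. Through the invariant form it is a polynomial map $\bar y:\fb[[t]]\to L(\lambda)$, where $\fb=\fh\oplus\fn$. By \eqref{eq:dst}, the leading term of the equation $\dst y_\beta=0$ says that $\bar y$ is $\fn[[t]]$-equivariant. Every element of $\fb[[t]]$ whose constant term has a regular $\fh$-component is conjugate under $\exp\fn[[t]]$ to an element of $\fh[[t]]$. Such elements are dense. So $\bar y$ does not vanish on $\fh[[t]]$, and its values there have weight $\lambda-\beta$. This proves the claim.

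Since $\lambda-\beta\ne\lambda$ is a weight of $L(\lambda)$, the right side of the equation in Lemma~\ref{lem:casimir} is a negative rational number. Hence $m>0$ and $\kappa\in\QQ_{<0}$, a contradiction.
\end{proof}

The following examples show that both conditions in Theorem~\ref{th:main} are needed. In both of them $\fg=s\ell_2$, so that $\W$ is the Virasoro vertex algebra with central charge $13-6(\kappa+\kappa^{-1})$.

\begin{example}
Let $\kappa=-2$, $\lambda=\alpha$ and $\mu=0$ (compare \cite{AF}). Then $a_\alpha=3$ and $b_\alpha=1$. Equation \eqref{eq:through} has the solutions $(r,s)=(3,1)$ and $(1,2)$ for the positive root, and none for the negative root. In degrees at most $2$ only $(1,2)$ contributes, and in these degrees $T_{\lambda,\mu}$ and $\check T_{\mu,\lambda}$ are the fibres of $X^0$ and $\check X^0$.

By Theorem~\ref{th:local} and Lemma~\ref{lem:dual}, in degree $2$ we have $X^0_A=U_A$ and $\check X^0_A=U_A^\perp\ne U_A$. So $L_{-1}^2v$ and $L_{-2}v$ span the component of degree $2$ of $T_{\lambda,\mu}$. By Nakayama's lemma they do not span that of $\check T_{\mu,\lambda}$. The two modules are therefore contragredient to each other but not isomorphic.
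\end{example}

\begin{example}
Let $\kappa=3/2$ and $\lambda=\mu=0$. Both modules are the universal Virasoro vertex algebra of central charge $0$. It is generated by $v$ and is reducible. So it is not isomorphic to its contragredient.
\end{example}

\begin{thebibliography}{CDR}

\bibitem[AFO]{AFO} M.~Aganagic, E.~Frenkel and A.~Okounkov, Quantum $q$-Langlands correspondence, Trans. Moscow Math. Soc. 79 (2018), 1--83.

\bibitem[AJS]{AJS} H.~H.~Andersen, J.~C.~Jantzen and W.~Soergel, Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$, Ast\'erisque 220 (1994).

\bibitem[AL]{AL} H.~H.~Andersen and N.~Lauritzen, Twisted Verma modules, in: Studies in Memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003.

\bibitem[A]{A} T.~Arakawa, Introduction to $W$-algebras and their representation theory, in: Perspectives in Lie Theory, Springer INdAM Ser. 19, 2017.

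\bibitem[AF]{AF} T.~Arakawa and E.~Frenkel, Quantum Langlands duality of representations of $W$-algebras, Compos. Math. 155 (2019), 2235--2262.

\bibitem[BT]{BT} J.~de~Boer and T.~Tjin, The relation between quantum $W$ algebras and Lie algebras, Comm. Math. Phys. 160 (1994), 317--332.

\bibitem[BS]{BS} P.~Bouwknegt and K.~Schoutens, $W$ symmetry in conformal field theory, Phys. Rep. 223 (1993), 183--276.

\bibitem[CDR]{CDR} J.~Campbell, G.~Dhillon and S.~Raskin, Fundamental local equivalences in quantum geometric Langlands, Compos. Math. 157 (2021).

\bibitem[CG]{CG} T.~Creutzig and D.~Gaiotto, Vertex algebras for S-duality, Comm. Math. Phys. 379 (2020), 785--845.

\bibitem[FF1]{FF1} B.~Feigin and E.~Frenkel, Quantization of the Drinfeld--Sokolov reduction, Phys. Lett. B 246 (1990), 75--81.

\bibitem[FF2]{FF2} B.~Feigin and E.~Frenkel, Duality in $W$-algebras, Int. Math. Res. Not. 1991, no.~6, 75--82.

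\bibitem[FFu]{FFu} B.~Feigin and D.~Fuchs, Representations of the Virasoro algebra, in: Representation of Lie Groups and Related Topics, Gordon and Breach, 1990.

\bibitem[Fi]{Fi} P.~Fiebig, The combinatorics of category $\OO$ over symmetrizable Kac--Moody algebras, Transform. Groups 11 (2006), 29--49.

\bibitem[F]{F} E.~Frenkel, Determinant formulas for the free field representations of the Virasoro and Kac--Moody algebras, Phys. Lett. B 286 (1992), 71--77.

\bibitem[FB]{FB} E.~Frenkel and D.~Ben-Zvi, Vertex Algebras and Algebraic Curves, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[G]{G} D.~Gaitsgory, Winter school on local geometric Langlands theory: program, lecture notes, 2018.

\bibitem[GKZ]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, Discriminants, Resultants, and Multidimensional Determinants, Birkh\"auser, 1994.

\bibitem[KW]{KW} V.~G.~Kac and M.~Wakimoto, Quantum reduction and representation theory of superconformal algebras, Adv. Math. 185 (2004), 400--458.

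\bibitem[LS]{LS} H.~Li and S.~Sugimoto, A Lie algebraic pattern behind logarithmic CFTs, arXiv:2409.07381.

\bibitem[Sh]{Sh} N.~N.~Shapovalov, On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra, Funct. Anal. Appl. 6 (1972), 307--312.

\bibitem[Wa]{Wa} G.~M.~T.~Watts, Determinant formulae for extended algebras in two-dimensional conformal field theory, Nucl. Phys. B 326 (1989), 648--672.

\end{thebibliography}

\end{document}
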